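# Choosing points on plane cubics by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that if one can continuously choose $n$ distinct points on every smooth plane cubic, then $9$ divides $n$. We give a proof that consists of one lift and one integral. Averaging the chosen points over all unitary coordinate systems gives $n$ points, counted with multiplicity, that are invariant under nine translations. The same averaging also settles the remaining open cases of Farb's question: a continuous choice exists exactly when $n\equiv 0,9,27,36,72,81$ or $99 \pmod{108}$.

## 1. Introduction

Let $\mathcal X$ be the space of smooth cubic curves in $\mathbb{CP}^2$. A *continuous choice of $n$ points* assigns to each $C\in\mathcal X$ a set $s(C)\subset C$ of $n$ distinct unordered points, depending continuously on $C$. This is the same as a continuous section of the bundle $\xi_n$ of [C]. Farb asked for which $n$ such a choice exists [C, F].

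**Theorem 1** (Chen [C, Theorem 2]). *If a continuous choice of $n$ points exists, then $9\mid n$.*

**Previous results.** Constructions of Maclaurin, Cayley and Gattazzo give choices of $9$, $27$ and $72$ points (see [C]). Banerjee and Chen [BC] excluded $n=18$. They also gave constructions which, with the classical ones, cover every $n$ listed in Theorem 2 below. Yao [Y] excluded all $n\equiv18\pmod{36}$, leaving open exactly the cases $n\equiv45,63\pmod{108}$.

Both later papers quote Theorem 1, and their finer analysis rests on the Dolgachev–Libgober description of $\pi_1(\mathcal X)$. The simplest earlier proof of Theorem 1 that I know is Chen's.

**What is new.** Section 2 gives a shorter and more elementary proof of Theorem 1, and is complete in itself. Sections 3 and 4 go on to answer Farb's question in full.

**Theorem 2.** *A continuous choice of $n$ points exists if and only if*
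$$n\equiv 0,\ 9,\ 27,\ 36,\ 72,\ 81\ \text{ or }\ 99 \pmod{108}.$$

To my knowledge, the exclusion of the residues $45$ and $63$ is new. No result of [C], [BC] or [Y] is used in the proofs.

**Borrowed ideas.** The family $S(g)$ and the group $K$ below come from [C]. Averaging over a compact group is the classical device of Hurwitz and Weyl. The elliptic involution, used in Section 3, is also central to [Y]. The idea of adding points near torsion points, used in Section 4, comes from [BC].

## 2. Proof of Theorem 1

Besides the lifting property of covering maps, we use two textbook facts.

* The group $G=\mathrm{SU}(3)$ is connected and simply connected, being an $S^3$-bundle over $S^5$. It has an invariant probability measure $dg$.
* A smooth cubic is a complex torus $\mathbb C/\Lambda$, and its automorphisms are induced by affine maps $w\mapsto\alpha w+\beta$. Such a map has a fixed point if $\alpha\neq1$, so an automorphism without fixed points is a translation.

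**Nine translations.** Let $C=\mathbb C/\Lambda$ be the Fermat cubic $x^3+y^3+z^3=0$, and let $\omega=e^{2\pi i/3}$. The maps
$$a(x,y,z)=(y,z,x),\qquad b(x,y,z)=(x,\omega y,\omega^2z)$$
lie in $G$ and preserve $C$. Their fixed points in $\mathbb{CP}^2$ are the points $[1:\omega^j:\omega^{2j}]$ and the coordinate points, respectively. None of these lies on $C$, so $a$ and $b$ act on $C$ as translations of order $3$. Evaluating at $[0:1:-1]$ shows that $a\ne b^{\pm1}$ on $C$. Hence they generate a group $K$ of nine translations.

**Averaging.** Let $s$ be a continuous choice of $n$ points. For $g\in G$ put
$$S(g)=g\cdot s(g^{-1}C).$$
This is an $n$-point subset of $C$ that depends continuously on $g$, and
$$S(g)=h\,S(h^{-1}g)\qquad\text{whenever } h\in G \text{ and } hC=C. \tag{1}$$

The $n$-tuples of complex numbers that are distinct modulo $\Lambda$ form a covering space of the space of $n$-point subsets of $C$. Since $G$ is simply connected, $S$ lifts to it. That is, there are continuous functions $u_1,\dots,u_n\colon G\to\mathbb C$ with
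$$S(g)=\{u_1(g),\dots,u_n(g)\}\bmod\Lambda .$$
By uniqueness of lifts, such a list is unique up to reordering and adding a constant in $\Lambda$ to each function. Therefore the multiset
$$M=\Big\{\int_G u_1\,dg,\ \dots,\ \int_G u_n\,dg\Big\}\bmod\Lambda$$
does not depend on the list.

Let $h\in\{a,b\}$ act on $C$ as translation by $\tau\in\mathbb C$. By (1), the functions $g\mapsto u_i(h^{-1}g)+\tau$ form another such list. Their integrals are $\int_G u_i\,dg+\tau$, so
$$M+\tau=M.$$
Thus $M$ is a union of $K$-orbits, counted with multiplicity. Each orbit has nine points and $M$ has $n$, so $9\mid n$. ∎

**Remark.** Only invariance under $a$ and $b$ was used. The integral can therefore be replaced by the arithmetic mean over the $27$ matrices in $\langle a,b\rangle$.

**Comparison with [C].** Chen's proof has four main steps:

1. It orders the points over $\mathrm{PGL}_3(\mathbb C)$, using the Fadell–Neuwirth asphericity theorem and the absence of torsion in fundamental groups of aspherical manifolds.
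2. It builds a homomorphism from the projective automorphism group of $C$ to $S_n$, and relates fixed labels to equivariant maps.
3. It identifies the translations by the Lefschetz fixed point theorem.
4. It proves that $K$ acts freely on the labels, by a second lifting argument that rules out equivariant maps $\mathrm{PGL}_3(\mathbb C)\to C$.

Here steps 1 and 3 reduce to the two textbook facts above. The core of that proof, steps 2 and 4, is replaced by the identity $M+\tau=M$. No action on labels has to be constructed or proved free, because we count with the translation action on $C$ itself. The averaged points may collide, but this does not affect the count.

## 3. The obstruction in Theorem 2

The finer congruences come from examining those collisions. Fix a continuous choice $s$ of $n$ points.

### Branches and their means

The lift in Section 2 exists for every smooth cubic $C=\mathbb C/\Lambda$. Call the $n$ maps $p_i=u_i\bmod\Lambda\colon G\to C$ the *branches* over $C$. Distinct branches differ at every point of $G$.

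The *mean* of $p_i$ is $\bar p_i=\int_G u_i\,dg \bmod \Lambda$. It does not depend on the identification $C=\mathbb C/\Lambda$, because affine maps commute with averaging.

By (1), the stabilizer of $C$ in $G$ acts on the set of branches by
$$(h*p)(g)=h\,p(h^{-1}g).$$
Since $h$ acts affinely and $dg$ is invariant,
$$\overline{h*p}=h\,\bar p. \tag{2}$$

**Lemma 3.** *Suppose $h\in G$ preserves $C$ and acts nontrivially on it. Then distinct branches fixed by $h$ have distinct means.*

*Proof.* Suppose $p\ne p'$ are fixed by $h$ and have the same mean. Take that mean as the origin of $C$. By (2), $h$ fixes the origin, so it acts as $w\mapsto\alpha w$ with $\alpha\neq1$.

Let $u,u'\colon G\to\mathbb C$ be the unique lifts of $p,p'$ with integral $0$. The function $\alpha u(h^{-1}g)$ is also a lift of $p$ with integral $0$, so it equals $u(g)$. The same holds for $u'$.

The function $u-u'$ never vanishes and $G$ is simply connected, so $u-u'=e^f$ with $f$ continuous. Hence
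$$\exp\big(f(g)-f(h^{-1}g)\big)=\alpha\qquad\text{for all }g\in G.$$
Since $G$ is connected, $f(g)-f(h^{-1}g)$ is constant. Its integral is $0$, so $\alpha=1$, a contradiction. ∎

### A path of cubics

Use the unitary coordinates $(x,Y,Z)$, where $Y=(y-z)/\sqrt2$ and $Z=(y+z)/\sqrt2$. For $0\le t\le1$ consider the Weierstrass cubic
$$C_t:\quad 3Y^2Z+\sqrt2\,x^3+t\,xZ^2+(1-t)Z^3=0 .$$
It is smooth, because $\sqrt2x^3+tx+1-t$ has discriminant $-4\sqrt2\,t^3-54(1-t)^2<0$. The curve $C_0$ is the Fermat cubic.

In these coordinates, define three commuting elements of $G$:
$$\sigma=\operatorname{diag}(i,1,-i),\qquad \iota=\sigma^2,\qquad \rho=e^{-2\pi i/9}\operatorname{diag}(\omega,1,1).$$
Their orders are $4$, $2$ and $9$. The element $\sigma$ preserves $C_1$, the element $\iota$ preserves every $C_t$, and $\rho$ preserves $C_0$.

### The count modulo 4

Since $[0,1]\times G$ is simply connected, the points of $g\cdot s(g^{-1}C_t)$ have a continuous labelling $p_1(t,g),\dots,p_n(t,g)$. The maps $\iota\,p_j(t,\iota^{-1}g)$ give another continuous labelling, which differs from the first by a constant permutation. So the number $r$ of branches over $C_t$ fixed by $\iota$ does not depend on $t$.

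Over $C_1$, every branch not fixed by $\iota=\sigma^2$ has a $\sigma$-orbit of size $4$. Hence $n\equiv r\pmod 4$.

On $C_0$, the involution $\iota$ has four fixed points. One is $o=[0:1:0]$, which $\rho$ fixes. The other three lie on $Y=0$, and $\rho$ permutes them cyclically. By (2) and Lemma 3, the means of the $r$ branches fixed by $\iota$ are $r$ distinct points among these four. They form a $\rho$-invariant set, since $\rho$ commutes with $\iota$.

Thus $r=\varepsilon_1+3\varepsilon_2$ with $\varepsilon_1,\varepsilon_2\in\{0,1\}$, where $\varepsilon_1$ is the number of $\iota$-fixed branches with mean $o$. By Theorem 1, $n/9$ is an integer, and it is congruent to $n$ modulo $4$. Therefore
$$n/9\equiv\varepsilon_1+3\varepsilon_2\pmod4. \tag{3}$$

### The count modulo 3

Write $C_0=\mathbb C/\Lambda$ with origin $o$. Then $K=\frac13\Lambda/\Lambda$, the involution $\iota$ acts as $-1$, and $\rho$ acts as multiplication by a primitive cube root of unity $\alpha$.

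Let $m(q)$ be the number of branches with mean $q$. By (2), $m$ is invariant under $K$, $\iota$ and $\rho$. It therefore descends to a function on $C_0/K=\mathbb C/\frac13\Lambda$ whose values sum to $n/9$.

On this torus, multiplication by $\alpha$ has exactly $|\alpha-1|^2=3$ fixed points. They form a subgroup $\{0,c,-c\}$, and all other orbits have size $3$. Choose $q\in C_0$ above $c$. Since $m(-q)=m(q)$,
$$n/9\equiv m(o)+2m(q)\pmod3 .$$

First consider the branches with mean $o$. The commuting elements $\iota$ and $\rho$ permute them, and by Lemma 3 each fixes at most one. A branch fixed by either is therefore fixed by both, so $\rho$ fixes exactly $\varepsilon_1$ of them. As $\rho^9=1$, we get $m(o)\equiv\varepsilon_1\pmod3$.

Next, $\rho q\in q+K$, so some $h\in\langle a,b\rangle\rho$ fixes $q$. It acts on $C_0$ as a rotation of order $3$ about $q$. Hence $h^3$ is a scalar matrix in $G$, and $h^9=1$. By Lemma 3, $h$ fixes $\varepsilon_3\in\{0,1\}$ of the branches with mean $q$, so $m(q)\equiv\varepsilon_3\pmod3$. Therefore
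$$n/9\equiv\varepsilon_1+2\varepsilon_3\pmod3. \tag{4}$$

Together, (3) and (4) give $n/9\equiv\varepsilon_1+3\varepsilon_2+8\varepsilon_3\pmod{12}$. Equivalently,
$$n\equiv9\varepsilon_1+27\varepsilon_2+72\varepsilon_3\pmod{108},\qquad \varepsilon_1,\varepsilon_2,\varepsilon_3\in\{0,1\}.$$
These are exactly the residues in Theorem 2.

## 4. The construction in Theorem 2

Existence is already known from [BC, Theorem 1.9] and the classical constructions. We include a direct argument for completeness. Every $n$ listed in Theorem 2 has the form
$$n=9\varepsilon_1+27\varepsilon_2+72\varepsilon_3+108k,\qquad \varepsilon_1,\varepsilon_2,\varepsilon_3\in\{0,1\},\quad k\ge0.$$

Write $C=\mathbb C/\Lambda$ with a flex as origin, so that the flexes are the $3$-torsion points. For $d=1,2,3$, let $T_d$ be the set of points $q$ such that $3q$ has order exactly $d$. These sets are disjoint, have $9$, $27$ and $72$ elements, and do not depend on the chosen flex.

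Let $\ell$ be the length of a shortest nonzero vector of $\Lambda$. Let $\Delta(\Lambda)$ be the modular discriminant, which is nonzero and satisfies $\Delta(\lambda\Lambda)=\lambda^{-12}\Delta(\Lambda)$. Put $R_0=\varnothing$, and for $k\geq1$ put
$$R_k=\Big\{q+w \;:\; q\in T_1,\ \ w\in\mathbb C,\ \ \Delta(\Lambda)w^{12}\in\mathbb R_{>0},\ \ |w|=\frac{j\ell}{20k}\text{ for some } j\in\{1,\dots,k\}\Big\}.$$
The conditions are unchanged when $\Lambda$ and $w$ are rescaled together, so $R_k$ is a well-defined subset of $C$. It consists of $k$ points on each of twelve rays from each flex, all within distance $\ell/20$ of that flex.

Distinct flexes are at least $\ell/3$ apart, and every point of $T_2\cup T_3$ is at least $\ell/9$ from every flex. Hence $R_k$ has $108k$ points and is disjoint from $T_1\cup T_2\cup T_3$.

Locally on $\mathcal X$, the flex, the lattice and the uniformization can be chosen continuously, so all these sets vary continuously with $C$. The union of $R_k$ and the sets $T_d$ with $\varepsilon_d=1$ is a continuous choice of $n$ points. This completes the proof of Theorem 2. ∎
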